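\documentclass[aps,pra,twocolumn,10pt,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gL}{\gamma_\text{LO}}
\newcommand{\ga}{\gamma_a}

\begin{document}

\title{The entanglement cost of a quantum network of clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Atomic clocks at different sites can act as one clock if their atoms are entangled. K\'om\'ar \emph{et al.} showed that $K$ clocks with $N$ atoms in total can reach the Heisenberg limit in this way, up to a logarithmic factor, using a supply of Bell pairs that grows with the atom number. Here we find, up to absolute constants, the best stability attainable with any given supply. With $b$ Bell pairs per node and $d=2^b$, the optimal Allan variance is of order $K^{1/d}/(\omega_0N\tau)^2+\ga/(\omega_0^2N\tau)$, where $\omega_0$ is the clock frequency, $\tau$ the averaging time and $\ga$ the atomic dephasing rate. An explicit protocol with local readout attains this value in the presence of laser noise, and no adaptive protocol does better. Hence $\log_2\log_2K+O(1)$ pairs per node are necessary and sufficient for Heisenberg scaling, however many atoms the clocks contain. With $O(\log(1/\epsilon))$ further pairs and negligible dephasing, the Allan deviation comes within a factor $1+\epsilon$ of the exact limit $\pi/(\omega_0N\tau)$.}

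\medskip

In the clock network of K\'om\'ar \emph{et al.}~\cite{Komar}, $K$ nodes with $n$ atoms each share a cascade of Greenberger--Horne--Zeilinger (GHZ) states~\cite{Kessler}. The cascade measures the mean phase of their local oscillators (LOs). For $N=Kn$ and $n\gg K^2$, they find the Allan variance
\begin{equation}\label{eq:old}
\sigma_y^2\approx\frac{1}{\omega_0^2}\left[\left(\frac8\pi\right)^2\frac{\ln n}{N^2\tau^2}+\frac{2\ga}{N\tau}\right].
\end{equation}
Every GHZ state costs one Bell pair per node, and a cycle uses of order $\log^2 n$ of them.

The logarithm in Eq.~(\ref{eq:old}) is known to be removable. Better allocated cascades give Heisenberg scaling~\cite{Higgins,Belliardo,Direkci}, and have been applied to sensor networks~\cite{Ehrenberg}. For a single phase, the sine state~\cite{Buzek} attains the optimal error $\pi/N$~\cite{Gorecki}. Spread over a network, however, each of these states needs at least of order $\log n$ pairs per node. One GHZ state suffices to maximize the quantum Fisher information~\cite{Proctor,Eldredge}, but it is useful only if the phase is already known to within $1/N$. Fisher information has also been used to find the entanglement depth needed for optimal sensing~\cite{Ehrenberg}, the Schmidt rank needed for several Heisenberg-scaling parameters~\cite{Liu}, and the optimal precision for several functions~\cite{Conlon}. These bounds do not say how many Bell pairs a network must spend to resolve a phase that it does not know in advance.

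We answer that question with matching upper and lower bounds. Our protocol is related to proposals and experiments that share one squeezed mode among many sensors~\cite{Polzik,Zhuang,Malia}. To our knowledge, its compression to $d$ levels per node, the resulting exponent $1/d$, and the converse are new.

\section*{The concept of an entanglement-limited network}

We use the noise model of Ref.~\cite{Komar}. During a window $[0,\tau]$, the LO at node $j$ acquires a phase $\phi_j(t)$ relative to the atomic transition. These phases are independent Brownian motions of variance $\gL t$. Each atom also acquires its own independent Brownian phase of variance $\ga t$. The excited state of an atom is multiplied by the phase factor of the sum of the two.

A center, which holds no clock atoms, shares $b\ge0$ Bell pairs with each node. A \emph{$b$-pair protocol} consists of finitely many rounds of local operations and classical communication, at any times in the window. It may be adaptive, may use noiseless finite-dimensional ancillas, and may spend the pairs at any stage. It ends with an estimate $\hat S$ of
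\[
S=\sum_{j=1}^K\varphi_j,\qquad \varphi_j=\phi_j(\tau).
\]
As in Ref.~\cite{Komar}, we measure stability by the error of the center-of-mass (COM) phase $S/K$,
\begin{equation}\label{eq:def}
\Delta^2=\frac{\E(\hat S-S)^2}{K^2},\qquad \sigma_y=\frac{\Delta}{\omega_0\tau}.
\end{equation}
The mean is over all noise and all outcomes. Our protocols have independent, centered errors in successive windows, so for them $\sigma_y$ is the usual two-sample Allan deviation. Local operations are taken to be ideal and instantaneous. Throughout, $d=2^b$.

\section*{Preparation of the network state}

Each node sets aside a few atoms for phase tracking and uses the remaining $\nu$ for the main measurement. Let $\ket{D_m}$ be their Dicke state with $m$ excitations. We encode a function $u\in L^2[0,\nu]$ as
\begin{equation}\label{eq:enc}
\ket u=\sum_m\ket{D_m}\otimes u(m+\cdot),
\end{equation}
where the second factor is the state of an ancilla in $L^2[0,1)$. Thus the argument $x$ of $u$ is a continuous version of the excitation number, a description familiar from phase estimation~\cite{Imai}.

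Fix a space $V$ of such functions with $\dim V\le d$, a smooth family of real unit vectors $u_y\in V$, and a real unit vector $f\in H^1(\mathbb R)$. The center prepares
\begin{equation}\label{eq:state}
\int dy\,f(y)\,\ket y\otimes\ket{u_y}^{\otimes K},
\end{equation}
with each $u_y$ stored in $b$ qubits. It measures the momentum $-i\partial_y$ of the pointer $\ket y$ and records the result $\xi_0$. It then teleports one $b$-qubit register to each node, which maps it into its atoms according to Eq.~(\ref{eq:enc}).

No infinite-dimensional system is needed. The center can draw $\xi_0$ first and prepare the conditional state of the $K$ registers. The ancilla states at a node span at most $d(\nu+1)$ dimensions.

\section*{Interrogation}

After free evolution, each node makes the canonical phase measurement on its main atoms, within each sector of total spin~\cite{Knysh}. Its outcome is $\theta_j=\varphi_j+\xi_j$ modulo $2\pi$, where $\xi_j\in[-\pi,\pi)$ is the readout error. Apart from wrapping and dephasing, $\xi_j$ is the momentum conjugate to $x$. The total error $\xi_0+\sum_j\xi_j$ then has mean square
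\begin{equation}\label{eq:V}
\mathcal V=\|f'\|^2+K\int dy\,f(y)^2\,\|(\partial_x+\partial_y)u_y\|^2 .
\end{equation}
The Supplementary Information (SI) derives Eq.~(\ref{eq:V}) and bounds both corrections.

The first term favors a broad pointer. The second would vanish if $u_y$ were the translate of one packet by $y$, but such translates do not fit in $d$ dimensions. Let the pointer have width $y_0\nu$. Expanding the translate to order $d-1$ gives, for fixed $d$,
\[
\nu^2\mathcal V\sim y_0^{-2}+Ky_0^{2d-2}.
\]
The minimum over $y_0$ is of order $K^{1/d}$. This is the origin of the exponent.

\section*{Feedback}

The tracking atoms perform ordinary Ramsey measurements on nested time intervals, following Refs.~\cite{Rosenband,Borregaard}. They give a coarse real-valued estimate $\tilde\varphi_j$, even when $\gL\tau\gg1$. Write $[\,\cdot\,]$ for reduction modulo $2\pi$ to $[-\pi,\pi)$. Node $j$ reports $\hat\varphi_j=\tilde\varphi_j+[\theta_j-\tilde\varphi_j]$, and the center forms
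\begin{equation}\label{eq:est}
\hat S=\xi_0+\sum_j\hat\varphi_j .
\end{equation}
It uses $\hat S/K$ to correct the COM signal, which is synthesized as in Ref.~\cite{Komar}. All phase slips are resolved locally, so they cost no entanglement.

\section*{Stability analysis}

Let $\Lambda=\ln[2N(1+\gL\tau)]$. Below, $c$ and $C$ are positive absolute constants whose values may change between occurrences, and $C_\epsilon$ depends only on $\epsilon$.

\medskip\noindent\textbf{Result 1.} \emph{Let $K\ge1$ and $b\ge0$. If $n\ge C\Lambda^2$, there is a $b$-pair protocol with}
\begin{equation}\label{eq:up}
\sigma_y^2\le\frac{C}{\omega_0^2}\left[\frac{K^{1/d}}{N^2\tau^2}+\frac{\ga}{N\tau}\right].
\end{equation}
\emph{If $n^2\gL\tau\ge C\ln(2K)$ and $\ga\le n\gL$, every $b$-pair protocol has}
\begin{equation}\label{eq:low}
\sigma_y^2\ge\frac{c}{\omega_0^2}\left[\frac{K^{1/d}}{N^2\tau^2}+\frac{\ga}{N\tau}\right].
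\end{equation}

\noindent\textbf{Result 2.} \emph{Let $0<\epsilon<1$. If $n\ge C_\epsilon\Lambda^2$, there is a protocol with}
\[
b\le\log_2\log_2(2K)+C\log_2(2/\epsilon)
\]
\emph{pairs per node and}
\begin{equation}\label{eq:pi}
\sigma_y\le\frac{(1+\epsilon)\pi}{\omega_0N\tau}+\frac{C}{\omega_0}\sqrt{\frac{\ga}{\epsilon N\tau}}.
\end{equation}
\emph{If $n^2\gL\tau\ge C_\epsilon\ln(2K)$, every protocol has $\sigma_y\ge(1-\epsilon)\pi/(\omega_0N\tau)$, whatever $b$ is.}
\medskip

The conditions on the lower bounds say that the free-running LOs are worse than the atoms. Some such condition is necessary, since a perfect LO needs no correction.

Consider first $\ga N\tau\le1$. Without entanglement, the variance exceeds the Heisenberg limit by a factor of order $K$. One pair per node reduces this factor to $K^{1/2}$, two pairs to $K^{1/4}$, and each further pair takes another square root. By Eq.~(\ref{eq:low}), a bounded factor requires $d\ge c\ln K$. By Eq.~(\ref{eq:up}), $d\ge\log_2K$ is enough. The cost of Heisenberg scaling is therefore $\log_2\log_2K+O(1)$ pairs per node.

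At longer times, the network is within a constant of the dephasing limit~\cite{Escher} once $K^{1/d}\le\ga N\tau$. It gets there at $\tau\sim K^{1/d}/(\ga N)$. This interpolates between the times found in Ref.~\cite{Komar} for classical and for quantum cooperation. Table~\ref{tab} compares the schemes.

\begin{table}[t]
\caption{\label{tab}Error and entanglement cost for large $n$ and no dephasing. The third and fourth rows are the direct network versions of the cited single-phase schemes.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $\omega_0N\tau\sigma_y$ & Pairs per node\\ \hline
Local sine states & $\pi\sqrt K$ & $0$\\
Cascade~\cite{Komar} & $\frac8\pi\sqrt{\ln n}$ & $\Theta(\log^2n)$\\
Cascade~\cite{Higgins,Belliardo} & $O(1)$ & $\Theta(\log^2n)$\\
Shared sine state~\cite{Buzek} & $\pi$ & $\approx\log_2n$\\
Result 1 & $\Theta(K^{1/(2d)})$ & $\log_2d$\\
Result 2 & $(1+\epsilon)\pi$ & $\log_2\log_2K+O(\log\frac2\epsilon)$
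\end{tabular}
\end{ruledtabular}
\end{table}

The constants in our proof of Result 1 are far from optimal, but a direct choice of packets gives a small constant for $b=1$. In that case the center squeezes $K$ qubits by one nondemolition measurement of their collective spin, and sends one qubit to each node. For $\ga=0$ and fixed $K$ and $\gL\tau$, we obtain
\begin{equation}\label{eq:one}
\limsup_{n\to\infty}\ \omega_0N\tau\sigma_y\le1.38\,\pi K^{1/4}.
\end{equation}
This beats independent sine states for every $K\ge4$. For large enough $n$ it also beats Eq.~(\ref{eq:old}), with a single Bell pair per node.

\section*{Outlook}

Remote entanglement is the scarcest resource of a clock network, and these results show that the demand for it need not grow with the size of the clocks. The work is shifted to local operations, since each node must prepare and measure collective states of its own atoms.

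Several questions remain open. We have not found the sharp constant for fixed $b$, and we do not improve the constant of the dephasing term in Eq.~(\ref{eq:old}). The upper bounds assume perfect Bell pairs and no dead time, whereas the lower bounds also cover noisy pairs. We have not analyzed the security of the protocol.

\appendix
\section*{Supplementary Information}

For a random variable, $\|X\|_p=(\E|X|^p)^{1/p}$. Norms without a subscript are Hilbert space or operator norms.

\section{Error of the protocol}\label{A}

In this section the window has length $T\le\tau$, with $\ga T\le1$. We assume that all functions in $V$ belong to $H^1(\mathbb R)$ and are supported in $[\kappa\nu,(1-\kappa)\nu]$. We allow $\kappa=0$ if $\ga=0$.

\subsection{Readout and dephasing}

Decompose the space of $\nu$ atoms into spin multiplets. Use a real standard basis $\ket{J,m,\mu}$, where $m$ counts excitations and $\mu$ labels multiplicity. Identify this vector with $\ket m\ket{J,\mu}$, where $\ket m\in\ell^2(\mathbb Z)$. The readout measures the angle conjugate to $m$. The LO applies $e^{i\varphi_jm}$, which commutes with dephasing and shifts the outcome by $\varphi_j$. The errors $\xi_j$ are therefore independent of the LO paths, and we compute their law at $\varphi_j=0$.

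Dephasing is the isometry $W$ that acts on each atom as $\ket i\mapsto\ket i\ket{a_i}$. The environment vectors are real unit vectors with $\langle a_0|a_1\rangle=\eta=e^{-\ga T/2}$. Since $W$ conserves $m$, we have $W\ket{D_m}=\ket m\otimes w_m$. Here $w_m$ is a real unit vector that describes $J$, $\mu$ and the environment. We claim that
\begin{equation}\label{eq:lip}
\|w_{m+1}-w_m\|\le\sqrt{\eta^{-2}-1}\left(\frac1{\sqrt{m+1}}+\frac1{\sqrt{\nu-m}}\right).
\end{equation}

Put $M=m-\nu/2$, and let $R\ge0$ act in sector $J$ as $\sqrt{\max\{0,J(J+1)-M(M+1)\}}$. The collective ladder operators act as
\begin{align*}
J_+\ket m w_m&=\ket{m+1}Rw_m,\\
J_-\ket{m+1}w_{m+1}&=\ket mRw_{m+1}.
\end{align*}
Let $\hat m$ be the number operator. Expanding in single-atom operators gives $W^\dagger J_+W=\eta J_+$ and
\begin{align*}
W^\dagger J_+J_-W&=\eta^2J_+J_-+(1-\eta^2)\hat m,\\
W^\dagger J_-J_+W&=\eta^2J_-J_++(1-\eta^2)(\nu-\hat m).
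\end{align*}
With $s^2=(m+1)(\nu-m)$, the first identity gives $\langle w_{m+1},Rw_m\rangle=\eta s$. The other two then give
\begin{align*}
\|Rw_{m+1}-\eta s\,w_m\|^2&=(1-\eta^2)(m+1),\\
\|Rw_m-\eta s\,w_{m+1}\|^2&=(1-\eta^2)(\nu-m).
\end{align*}
The difference of the two vectors on the left is $(R+\eta s)(w_{m+1}-w_m)$. Since $R+\eta s\ge\eta s$, Eq.~(\ref{eq:lip}) follows.

Only $\lfloor\kappa\nu\rfloor\le m\le\lfloor(1-\kappa)\nu\rfloor$ occurs in our states. Outside this range, redefine $w_m$ to equal its nearest end value, and put $w(x)=w_{\lfloor x\rfloor}$. Using $e^{\ga T}-1\le2\ga T$, we get for all integers $k$
\begin{equation}\label{eq:lambda}
\|w(x+k)-w(x)\|\le\lambda|k|,\qquad\lambda=\sqrt{\frac{8\ga T}{\kappa\nu}},
\end{equation}
with $\lambda=0$ if $\ga=0$. The dephased version of $\ket u$ is the vector-valued function $u(x)w(x)$.

\subsection{Error at one node}

Let $P=-i\partial_x$. The unit shift of $m$ is $e^{iP}$, so the readout error is the observable $\xi=[P]$. Define
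\begin{equation}\label{eq:delta}
\delta(u)=\|P\,1_{|P|\ge1}u\|\le\|u^{(r)}\|\qquad(r\ge1).
\end{equation}
We show that for a unit vector $u\in V$, in the state $uw$,
\begin{align}
\Pr(|\xi|>2)^{1/2}&\le\delta(u)+C\lambda,\label{eq:tail}\\
\|i[P](uw)-u'w\|&\le C(\delta(u)+\lambda).\label{eq:comm}
\end{align}

A smooth periodic function $g(p)=\sum_k\hat g_ke^{ikp}$ acts as a sum of integer translations. Hence Eq.~(\ref{eq:lambda}) gives
\begin{equation}\label{eq:g}
\|g(P)(uw)-(g(P)u)w\|\le\lambda\sum_k|k\hat g_k|.
\end{equation}
Fix two smooth $2\pi$-periodic functions. The first has $g_1(p)=p$ on $[-2,2]$ and $|g_1|\le\pi$. The second has $0\le g_2\le1$, vanishes on $[-1,1]$, and equals $1$ for $2\le|p|\le\pi$.

Since $\|g_2(P)u\|\le\delta(u)$, Eq.~(\ref{eq:g}) gives $\|g_2(P)(uw)\|\le\delta(u)+C\lambda$. This proves Eq.~(\ref{eq:tail}). Next, $|[p]-g_1(p)|\le2\pi g_2(p)$, and $\|(g_1(P)-P)u\|\le3\delta(u)$. Thus we may successively replace $[P](uw)$ by $g_1(P)(uw)$, by $(g_1(P)u)w$, and by $(Pu)w$. Each step costs at most $C(\delta(u)+\lambda)$, which proves Eq.~(\ref{eq:comm}).

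\subsection{Collective error}

The pointer measurement commutes with everything that happens at the nodes, so we may postpone it. The state before readout is then $\Xi(y)=f(y)v_y^{\otimes K}$, with $v_y=u_yw$. The operator $D=i[P]$ is real and antisymmetric, and $v_y$ is a real unit vector. Therefore $z_y=(\partial_y+D)v_y$ is orthogonal to $v_y$.

Expand $(\partial_y+\sum_jD_j)\Xi$ by the product rule. One term is $f'v_y^{\otimes K}$, and each of the other $K$ terms has $z_y$ in a single tensor factor. These terms are mutually orthogonal at each $y$. Consequently,
\[
\E\Big(\xi_0+\sum_j\xi_j\Big)^2=\|f'\|^2+K\int dy\,f^2\|z_y\|^2 .
\]
The mean of $\xi_0+\sum_j\xi_j$ is zero because $\Xi$ is real. Let $\delta$ be the supremum of $\delta(u_y)$ over the support of $f$. Equation~(\ref{eq:comm}) gives $\|z_y\|\le\|(\partial_x+\partial_y)u_y\|+C(\delta+\lambda)$, and so
\begin{equation}\label{eq:coll}
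\Big\|\xi_0+\sum_j\xi_j\Big\|_2\le\sqrt{\mathcal V}+C\sqrt K(\delta+\lambda).
\end{equation}

\subsection{Tracking the local phase}

Let $q$ be an even integer of size $C\Lambda$. Let $Q$ be the smallest power of two with $Q\ge q(1+\gL T)$. For each $l=0,\dots,\log_2Q$, a separate group of $q$ atoms performs Ramsey measurements on the $2^l$ consecutive intervals of length $2^{-l}T$. Half of the group measures each quadrature. This uses $O(\Lambda^2)$ atoms per node.

Given the LO path, the outcomes are independent and have contrast at least $e^{-1/2}$. By Hoeffding's inequality, both empirical quadratures of an interval are within $1/4$ of their means, except with probability $4e^{-q/64}$. The estimated angle is then correct to $\pi/4$ modulo $2\pi$, because $\sqrt2/4<e^{-1/2}\sin(\pi/4)$. On a shortest interval, the phase increment has variance at most $1/q$. Its modulus exceeds $\pi/2$ with probability at most $e^{-q/64}$. All these failures together have probability at most $9Qe^{-q/64}$.

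For a shortest interval, choose the real representative of the estimated angle nearest to zero. For a longer interval, choose the one nearest to the sum of the estimates for its two halves. If nothing fails, induction shows that every real estimate is correct to $\pi/4$. Indeed, the correct representative is within $3\pi/4$ of the reference value, so it is the nearest one.

Let $\tilde\varphi_j$ be the estimate for the whole window, and let $\zeta_j=\tilde\varphi_j-\varphi_j$. In all cases $|\tilde\varphi_j|\le\pi(2Q-1)$, so $\|\zeta_j\|_4\le9Q$. H\"older's inequality gives
\begin{equation}\label{eq:track}
\|\zeta_j1_{|\zeta_j|>1}\|_2\le(9Q)^{5/4}e^{-q/256}\le N^{-2},
\end{equation}
if the constant in $q$ is large enough. We resolve ties and undefined angles uniformly at random. The procedure is then symmetric under $\phi_j\to-\phi_j$, so $\zeta_j$ has a symmetric law.

\subsection{Phase slips and total error}

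The reported phase satisfies $\hat\varphi_j-\varphi_j=\xi_j+\beta_j$, where
\[
\beta_j=[\xi_j-\zeta_j]-(\xi_j-\zeta_j).
\]
This correction vanishes if $|\xi_j|\le2$ and $|\zeta_j|\le1$, and always obeys $|\beta_j|\le2\pi+|\zeta_j|$. Equations~(\ref{eq:tail}) and (\ref{eq:track}) give $\|\beta_j\|_2\le C(\delta+\lambda+N^{-2})$.

The joint law of $\xi_1,\dots,\xi_K$ does not depend on how the pointer is measured. We may thus compute it by drawing $y$ with density $f^2$. Given $y$, the $\xi_j$ are independent, and they are symmetric because $v_y$ is real. The $\zeta_j$ are symmetric and independent of each other and of the $\xi_j$. Since $\beta_j$ is almost surely an odd function of $(\xi_j,\zeta_j)$, the $\beta_j$ are centered and uncorrelated.

Combining this with Eq.~(\ref{eq:coll}), we conclude that $\hat S-S$ has mean zero and
\begin{equation}\label{eq:master}
\|\hat S-S\|_2\le\sqrt{\mathcal V}+C\sqrt K\,(\delta+\lambda+N^{-2}).
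\end{equation}

\section{Choice of the wave packets}\label{B}

We construct the packets on $[0,1]$ and then stretch $x$ and $y$ by $\nu$, preserving norms. Stretching divides $\mathcal V$ by $\nu^2$ and $\|u_y^{(r)}\|$ by $\nu^r$. We write $\mathcal V_1$ for the value before stretching.

Two elementary facts will be used. First, if $u_y=\tilde u_y/\|\tilde u_y\|$ is real, then
\begin{equation}\label{eq:norm}
\|(\partial_x+\partial_y)u_y\|\le\|(\partial_x+\partial_y)\tilde u_y\|/\|\tilde u_y\|.
\end{equation}
This holds because $\langle\tilde u_y,\partial_x\tilde u_y\rangle=0$, so normalization just projects out the component along $u_y$.

Second, let $\rho_{k,a}$ be the $k$-fold convolution of the uniform density on $[-a/(2k),a/(2k)]$. It is supported in $[-a/2,a/2]$. Placing one derivative on each factor shows that, for $l\le k$ and in both $L^2$ and $L^\infty$,
\begin{equation}\label{eq:box}
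\|(F*\rho_{k,a})^{(l)}\|\le(2k/a)^l\|F\|.
\end{equation}

\subsection{Any number of Bell pairs}\label{B1}

Let $r=\lceil\ln K\rceil+1$, and let $\chi$ be the $L^2$ normalization of $1_{[3/8,5/8]}*\rho_{d,1/8}*\rho_{r,1/8}$. It is supported in $[1/4,3/4]$, so $\kappa=1/4$. Before normalization its integral is $1/4$, and its norm is therefore at least $\sqrt2/4$. By Eq.~(\ref{eq:box}),
\[
\|\chi^{(k+l)}\|\le\sqrt2\,(16d)^k(16r)^l\qquad(k\le d,\ l\le r).
\]
Take $V=\mathrm{span}\{\chi,\dots,\chi^{(d-1)}\}$ and
\[
\tilde u_y=\sum_{k=0}^{d-1}\frac{(-y)^k}{k!}\chi^{(k)},\qquad|y|\le y_0=\frac{K^{-1/(2d)}}{200}.
\]
Since $(16d)^d/d!\le44^d$, Taylor's theorem gives
\[
\|\tilde u_y-\chi(\cdot-y)\|\le\sqrt2\,(44y_0)^d<1/2 .
\]
Thus $\|\tilde u_y\|\ge1/2$. The same estimate applied to $\chi^{(r)}$ gives $\|u_y^{(r)}\|\le4(16r)^r$.

The derivative along the diagonal telescopes:
\[
(\partial_x+\partial_y)\tilde u_y=\frac{(-y)^{d-1}}{(d-1)!}\chi^{(d)}.
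\]
With Eq.~(\ref{eq:norm}), this yields
\[
\sqrt K\,\|(\partial_x+\partial_y)u_y\|\le\frac{2\sqrt2\,d\,(0.22)^d}{y_0}\le\frac1{y_0}.
\]
Choose $f\propto\cos(\pi y/(2y_0))$ on $[-y_0,y_0]$, and zero elsewhere. Then $\mathcal V_1\le4/y_0^2=CK^{1/d}$.

For $n\ge C\Lambda^2$ we have $\nu\ge n/2$ and $\nu\ge16e^2r$. Equation~(\ref{eq:delta}) then gives $\sqrt K\,\nu\delta\le64\sqrt K\,re^{-2(r-1)}\le C$. Inserting these bounds in Eq.~(\ref{eq:master}), we obtain
\begin{equation}\label{eq:window}
\E(\hat S-S)^2\le C\left(\frac{K^{1/d}}{n^2}+\frac{K\ga T}{n}\right).
\end{equation}
If $\ga\tau\le1$, this is Eq.~(\ref{eq:up}) with $T=\tau$.

If $\ga\tau>1$, split the window into $\lceil\ga\tau\rceil$ equal parts. Run the $d=1$ protocol, which uses no pairs, in each part, and add the estimates. The errors are independent and centered, and each has variance at most $CK/n$. The total is at most $CK\ga\tau/n$. This proves both Eq.~(\ref{eq:up}) and Eq.~(\ref{eq:pi}) in that regime.

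\subsection{Reaching the constant $\pi$}

Let $\ga\tau\le1$ and $0<\kappa\le1/12$. Set $r=\lceil\ln K\rceil+r_0$ and $k=\lceil2r/\kappa^2\rceil$, with $r_0$ chosen below. The window function
\[
\chi=1_{[3\kappa/2,\,1-3\kappa/2]}*\rho_{r,\kappa}
\]
is supported in $[\kappa,1-\kappa]$ and equals $1$ on $[2\kappa,1-2\kappa]$. Take
\[
\tilde u_y(x)=\chi(x)\big(1-(x-y)^2\big)^k,\qquad3\kappa\le y\le1-3\kappa .
\]
All these functions are $\chi$ times a polynomial of degree at most $2k$, so $d\ge2k+1$ suffices.

For $|x-y|\le1/(2\sqrt k)$ we have $\chi=1$ and $\tilde u_y^2\ge1/2$. Hence $\|\tilde u_y\|\ge(4k)^{-1/4}$. The operator $\partial_x+\partial_y$ acts only on $\chi$, and $\kappa\le|x-y|\le1$ wherever $\chi'\ne0$. Therefore
\[
\|(\partial_x+\partial_y)u_y\|\le(4k)^{1/4}(2r/\kappa)\,e^{-2r}.
\]
On $[-1,1]$, the $l$th derivative of $1-t^2$ has modulus at most $2^l$. The Leibniz rule and Eq.~(\ref{eq:box}) then give
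\[
\|u_y^{(r)}\|\le(4k)^{1/4}(2r/\kappa+2k)^r\le(4k)^{1/4}(3k)^r.
\]
Suppose $\nu\ge3e^2k$. Since $\sqrt K\le e^{r/2}$, both $\sqrt K\|(\partial_x+\partial_y)u_y\|$ and $\sqrt K\,\nu\delta$ are at most $C\kappa^{-5/2}e^{-r_0}$. We choose $r_0=\lceil C\ln(1/\kappa)\rceil$ to make both at most $\kappa$.

Let $f$ be the half sine wave on $[3\kappa,1-3\kappa]$, so that $\|f'\|=\pi/(1-6\kappa)$. For $n\ge C_\kappa\Lambda^2$ we have $\nu\ge(1-\kappa)n$ and $\nu\ge3e^2k$. Equation~(\ref{eq:master}) becomes
\[
\|\hat S-S\|_2\le\frac{(1+C\kappa)\pi}{n}+C\sqrt{\frac{K\ga\tau}{\kappa n}} .
\]
Taking $\kappa=c\epsilon$ proves Eq.~(\ref{eq:pi}). The number of pairs is $\lceil\log_2(2k+1)\rceil\le\log_2\log_2(2K)+C\log_2(2/\epsilon)$.

\subsection{One Bell pair}

On $[0,1]$ take the orthonormal functions $\chi_0=\sqrt{8/3}\,\sin^2\pi x$ and $\chi_1=\sqrt2\sin2\pi x$. With $a=2\pi/\sqrt3$, they obey $\chi_0'=a\chi_1$ and $\chi_1'=-a\chi_0+\chi_\perp$, where $\|\chi_\perp\|^2=2a^2$. Put
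\[
u_y=\cos(ay)\chi_0-\sin(ay)\chi_1.
\]
This is a qubit rotated about a fixed axis, so the pointer in Eq.~(\ref{eq:state}) measures one component of the collective spin.

We find $(\partial_x+\partial_y)u_y=-\sin(ay)\chi_\perp$, and hence
\[
\mathcal V_1\le\|f'\|^2+2Ka^4\int y^2f^2dy.
\]
For the oscillator ground state $f$, the right side equals $\sqrt{2K}a^2=(4\sqrt2/3)\pi^2\sqrt K$. As $n\to\infty$, we have $\nu/n\to1$. Also $\nu\delta\to0$, by dominated convergence applied to $\chi_0,\chi_1\in H^1$. Equation~(\ref{eq:master}) with $\lambda=0$ now gives Eq.~(\ref{eq:one}).

\section{Lower bounds}\label{C}

\subsection{Reduction to wave functions of bounded rank}

We combine the description of adaptive protocols by exponential polynomials~\cite{vanDam} with the band-limited priors of Ref.~\cite{Gorecki}, and keep track of the rank at each node.

Write $\phi_j(t)=(t/\tau)\varphi_j+B_j(t)$. The Brownian bridges $B_j$ and the dephasing paths are independent of $\vec\varphi=(\varphi_1,\dots,\varphi_K)$. We condition on them and prove bounds that hold for all their values. Between two operations separated by a time $t$, node $j$ then evolves by $e^{i\varphi_j\hat m_jt/\tau}$ times a fixed local unitary. The spectrum of $\hat m_j$ lies in $[0,n]$.

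Refine the protocol so that every outcome has one Kraus operator and every system is finally measured in a basis. Let $\iota$ denote the full record, including any randomness, and $\hat S_\iota$ the estimate. Sums over $\iota$ stand for integrals if outcomes are continuous. The record has probability $|a_\iota(\vec\varphi)|^2$, where $a_\iota$ is a product of local linear functionals applied to the initial state.

The functional at node $j$ is a finite sum of terms proportional to $e^{ix\varphi_j}$ with $0\le x\le n$. The initial state at that node is supported on the $d$-dimensional space of its halves of the Bell pairs. Thus
\begin{equation}\label{eq:rank}
a_\iota\in\bigotimes_j\mathcal F_{\iota,j},\qquad\dim\mathcal F_{\iota,j}\le d,
\end{equation}
where $\mathcal F_{\iota,j}$ consists of functions of $\varphi_j$ with frequencies in $[0,n]$. Only the local dimension was used. The argument therefore also covers pairs shared between nodes, with at most $b$ halves per node. It covers noisy pairs too, after conditioning on a pure component.

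Each $\varphi_j$ has density $G^2$, where $G$ is Gaussian and $|\hat G|^2$ has variance $1/(4\gL\tau)$. For $0<\kappa\le1$, restrict $\hat G$ to $[-\kappa n/2,\kappa n/2]$ and normalize, obtaining $\tilde G$. The discarded weight is $p\le e^{-\kappa^2n^2\gL\tau/2}$, and $|\langle G,\tilde G\rangle|^2=1-p$. The two product priors thus differ in total variation by at most
\begin{equation}\label{eq:tv}
\sqrt{1-(1-p)^K}\le\sqrt K\,e^{-\kappa^2n^2\gL\tau/4}=:\Gamma .
\end{equation}

Let $\Psi_\iota$ be the unitary Fourier transform of $a_\iota\prod_j\tilde G(\varphi_j)$. Then $\sum_\iota\|\Psi_\iota\|^2=1$. By Eq.~(\ref{eq:rank}), $\Psi_\iota\in\bigotimes_jV_{\iota,j}$, with $\dim V_{\iota,j}\le d$ and $V_{\iota,j}\subset L^2(I)$. Here $I$ is an interval of length $L=(1+\kappa)n$.

Multiplication by $e^{ihS}$ becomes $U_h^{\otimes K}$, where $U_h$ is translation by $h$. For real $t$, the function $|e^{it}-1|^2$ is at most $t^2$ and lies in $[0,4]$. Changing the prior therefore gives
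\begin{equation}\label{eq:red}
h^2\E(\hat S-S)^2\ge\sum_\iota\big\|(e^{-ih\hat S_\iota}U_h^{\otimes K}-1)\Psi_\iota\big\|^2-4\Gamma .
\end{equation}

\subsection{Leakage from a $d$-dimensional space}

The key step shows that no small space of compactly supported functions is nearly invariant under translation. It is in the spirit of Tur\'an's inequality for exponential sums.

\medskip\noindent\textbf{Lemma.} \emph{Let $V\subset L^2(I)$ have dimension at most $d$, with $|I|=L$, and let $\Pi$ project onto $V$. Let $0<z\le1$, $h=zL/d$, and $A=\Pi U_h|_V$. Then}
\begin{equation}\label{eq:lemma}
\|A^d\|^2\le1-(z/14)^{2d}.
\end{equation}

\emph{Proof.} Write $U=U_h$. Take a unit vector $v\in V$ and put $\varepsilon^2=1-\|A^dv\|^2$. The vectors $l_k=UA^kv-A^{k+1}v$ are orthogonal to $V$, so
\[
\sum_{k=0}^{d-1}\|l_k\|^2=\sum_{k=0}^{d-1}\big(\|A^kv\|^2-\|A^{k+1}v\|^2\big)=\varepsilon^2 .
\]
Telescoping gives $U^kv-A^kv=\sum_{i<k}U^{k-1-i}l_i$. For $k\le d$ this has norm at most $\sqrt d\,\varepsilon$.

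By the Cayley--Hamilton theorem, $A$ is annihilated by a polynomial $F(X)=\prod_{i=1}^d(X-z_i)$ with $|z_i|\le1$. If $\dim V<d$, we add roots at zero. The moduli of the coefficients of $F$ sum to at most $2^d$. Therefore
\begin{equation}\label{eq:F}
\|F(U)v\|=\|F(U)v-F(A)v\|\le2^d\sqrt d\,\varepsilon .
\end{equation}

We now bound the same norm from below. Put $u=\prod_i(1-z_iU^{-1})v$, so that $\|u\|=\|F(U)v\|$. Expand
\[
\prod_i(1-z_iX)^{-1}=\sum_{k\ge0}c_kX^k,\qquad|c_k|\le\binom{k+d-1}{k}.
\]
Let $M=\lfloor L/h\rfloor\le d/z$. The vector $\sum_{k\le M}c_kU^{-k}u$ equals $v$ plus a finite combination of the $U^{-k}v$ with $k>M$. Those translates vanish on $I$. Restricting to $I$ gives
\[
1=\|v\|\le\binom{M+d}{d}\|u\|\le(2e/z)^d\|u\| .
\]
Together with Eq.~(\ref{eq:F}), this yields $\varepsilon\ge d^{-1/2}(z/(4e))^d$. Since $d^{1/(2d)}\le1.21$, we get $\varepsilon\ge(z/14)^d$. \hfill$\square$

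\subsection{The entanglement bound}\label{C3}

Suppose $K^{1/(2d)}\ge14$. Take $\kappa=1$, $z=14K^{-1/(2d)}$ and $h=zL/d$. Let $\Psi\in\bigotimes_jV_j$ be a unit vector, with each $V_j$ as in the lemma, and let $\alpha$ be real. The contraction $\mathcal A=e^{i\alpha}\bigotimes_jA_j$ satisfies
\[
\|\mathcal A^d\|=\prod_j\|A_j^d\|\le(1-1/K)^{K/2}\le e^{-1/2}.
\]
The vector $(\mathcal A-1)\Psi$ is the projection of $(e^{i\alpha}U_h^{\otimes K}-1)\Psi$ onto $\bigotimes_jV_j$. Telescoping $\mathcal A^d-1$, we obtain
\[
1-e^{-1/2}\le\|(\mathcal A^d-1)\Psi\|\le d\,\|(e^{i\alpha}U_h^{\otimes K}-1)\Psi\| .
\]
Since $(1-e^{-1/2})^2>1/7$, the sum in Eq.~(\ref{eq:red}) is at least $1/(7d^2)$.

In the present case $d\le\ln K$. The hypothesis $n^2\gL\tau\ge C\ln(2K)$ therefore makes $4\Gamma\le1/(56d^2)$. With $L=2n$, we conclude that
\begin{equation}\label{eq:ent}
\E(\hat S-S)^2\ge\frac1{8d^2h^2}=\frac{K^{1/d}}{6272\,n^2}.
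\end{equation}

If the center is itself one of the clocks, as in Ref.~\cite{Komar}, we use $\|A_j\|\le1$ at that node. The same argument then applies with $K-1$ in place of $K$, which changes only constants.

\subsection{The Heisenberg bound}

We use the following theorem of Haagerup and de la Harpe~\cite{Haagerup}. If $\mathcal A$ is a Hilbert space contraction with $\mathcal A^k=0$ for some $k\ge2$, then $|\langle\Psi,\mathcal A\Psi\rangle|\le\cos(\pi/(k+1))$ for every unit vector $\Psi$.

For $h=L/k$, the compression of $U_h^{\otimes K}$ to $L^2(I^K)$ is such a contraction. Equation~(\ref{eq:red}) then gives, for every $b$,
\[
\E(\hat S-S)^2\ge\frac{k^2}{(1+\kappa)^2n^2}\left[2-2\cos\frac\pi{k+1}-4\Gamma\right].
\]
As $k\to\infty$, $k^2(2-2\cos(\pi/(k+1)))\to\pi^2$. Choose $k$ large and $\kappa$ small in terms of $\epsilon$. By Eq.~(\ref{eq:tv}), the condition $n^2\gL\tau\ge C_\epsilon\ln(2K)$ makes $k^2\Gamma$ as small as required. The right side is then at least $(1-\epsilon)^2\pi^2/n^2$, which completes Result 2.

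Taking $\epsilon=1/2$ also gives Eq.~(\ref{eq:ent}) in the case $K^{1/(2d)}<14$, which was left out in Sec.~\ref{C3}.

\subsection{The dephasing bound}

This is the classical simulation argument of Ref.~\cite{DKG}, in Bayesian form. Give the estimator the complete phase path of every atom, that is, the sum of its LO path and its dephasing path. Conditioned on these paths, the record of any protocol is independent of $\vec\varphi$.

The bridges of the paths are independent of all endpoints. What remains for each $\varphi_j$ is $n$ observations with independent Gaussian errors of variance $\ga\tau$. The posterior variance of $\varphi_j$ is $[1/(\gL\tau)+n/(\ga\tau)]^{-1}$, and the posteriors at different nodes are independent. For $\ga\le n\gL$, therefore,
\[
\E(\hat S-S)^2\ge\frac{K\ga\tau}{n+\ga/\gL}\ge\frac{K\ga\tau}{2n}.
\]
Averaging this bound with Eq.~(\ref{eq:ent}) and using Eq.~(\ref{eq:def}) proves Eq.~(\ref{eq:low}). This completes Result 1.

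\end{document}
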